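# Graduated deadlines by ironing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Why should an agent fare worse the longer she goes without disclosing a breakthrough? Curello and Sinander (2025) showed that in any optimal mechanism, her utility declines from one technologically determined level toward another. I give a short, self-contained proof of their theorem, at its original generality. The proof uses no Euler equation, existence theorem or approximation. It also shows that the decline follows from undominatedness: the distribution of the breakthrough time is needed only to identify the two endpoints.

## 1 Introduction

An agent who learns of a better technology may prefer to keep quiet about it. Curello and Sinander (2025, henceforth 'CS') ask how a principal should induce her to speak up. Their main theorem says that optimal mechanisms impose a *graduated deadline*: while nothing is disclosed, the agent's flow utility falls from the principal's favourite level $u^0$ toward a lower level $u^\star$.

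Their proof is long. It first shows that a superdifferential Euler equation characterises optima, which requires an existence theorem and a calculus of Gateaux derivatives. It then constructs a monotone solution of that equation for smooth frontiers and finitely supported distributions, and passes to the limit twice. Finally, it transfers monotonicity from this solution to all other optima.

In this paper, I prove the theorem directly. Each step takes a mechanism that lacks a claimed property and writes down a better one.

### 1.1 Overview of the argument

The first step removes slack from the incentive constraints (Proposition 1). One formula turns an arbitrary mechanism into a weakly better one that keeps the agent indifferent about when to disclose.

The second step, monotonicity, is the heart of the matter (Proposition 2). If the agent's flow utility rises, then I replace it by a constant on a single interval, preserving its present value. The interval can be chosen so that the principal loses at *no* breakthrough date. There is thus no trade-off between dates, and no need for a first-order condition. This step proves more than CS assert, since it applies to undominated mechanisms whether or not they are optimal for a distribution with unbounded support.

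The last step finds the endpoints, using one perturbation for each (Theorem 2). CS's deadline theorem for affine frontiers (Theorem 1) is obtained along the way.

### 1.2 Related literature

The model, Theorems 1 and 2 and the substance of Proposition 1 are due to CS. My references to their proofs are to the March 2025 version of arXiv:2011.10090 and its companion note (arXiv:2104.02044). I know of no other proof of Theorem 2. I use none of their results, but I do borrow ideas. One is *front-loading*, which is how they prove Theorem 1 and explain the role of $u^\star$. Another is to subtract a linear function from the frontiers, as they do on affine segments of the old frontier. The new ingredient is a choice of interval that makes this device work for any concave frontier, by front-loading in one case and back-loading in the other.

Flattening a function on an interval while preserving its integral is *ironing* (Mussa and Rosen, 1978; Myerson, 1981; Toikka, 2011). In that literature, monotonicity is a constraint. Here it is a conclusion. The formula behind Proposition 1 adapts McShane's (1934) construction of Lipschitz extensions.

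More distantly related is Gan and Li (2026), who study screening when the agent can conceal feasible options. They observe that a static variant of CS's model fits their framework, with a flat optimal promised utility. My argument concerns the time path of the flow, and does not rely on theirs.

### 1.3 Roadmap

I recall the model in §2 and the principal's problem in §3. In §4, I show that the agent is kept indifferent. I treat affine frontiers in §5 and general ones in §6. Proofs that are only sketched in the text are given in full in the appendices.

## 2 Model

When the agent's flow utility is $u\ge 0$, the principal's is $F^0(u)$ under the old technology and $F^1(u)$ under the new. The frontiers $F^0,F^1:[0,\infty)\to[-\infty,\infty)$ are concave and upper semi-continuous, with unique peaks $u^0>u^1\ge0$. They satisfy $F^1\ge F^0$, and $F^0$ is finite on $(0,u^0]$. Set $F^1(\infty):=-\infty$.

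The new technology arrives at a time $\tau\in\mathbf R_+$ with CDF $G$. Only the agent sees it arrive, and it cannot be used until she verifiably discloses it. Both parties discount at rate $r>0$. Write $\mu(\mathrm dt):=re^{-rt}\,\mathrm dt$.

### 2.1 The frontiers' slopes

Let $u^\star$ be the largest $u\in(0,u^0)$ at which $F^0$ and $F^1$ have a common supergradient, or $0$ if there is none. (CS write the interval as $[0,u^0]$ and record that $u^\star<u^0$, in which case the definitions agree.) If $u^\star>0$, assume as they do that it is a strict local maximum of $F^1-F^0$. Write $F^{j+}$ and $F^{j-}$ for right- and left-hand derivatives.

**Observation 1.** $u^\star$ is well-defined, $u^\star\le u^1$, and $F^{1-}<F^{0+}$ on $(u^\star,u^0)$.

The proof is in appendix A.

### 2.2 Mechanisms and flows

A *mechanism* is a pair of measurable maps $x^0:\mathbf R_+\to[0,\infty)$ and $X^1:\mathbf R_+\to[0,\infty]$. The agent receives $x^0_t$ at time $t$ if she has not disclosed, and continuation utility $X^1_t$ if she discloses at $t$. Mechanisms that differ only in $x^0$ on a null set are *versions* of each other, and are identified. A mechanism is *incentive-compatible* (IC) iff for all $t\le s$,

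$$
e^{-rt}X^1_t\ \ge\ \int_t^s x^0\,\mathrm d\mu+e^{-rs}X^1_s
\qquad\text{and}\qquad
e^{-rt}X^1_t\ \ge\ \int_t^\infty x^0\,\mathrm d\mu .
$$

A *flow* is a measurable map $x:\mathbf R_+\to[0,u^0]$. The corresponding capital letter denotes its continuation value:

$$
X_t:=e^{rt}\int_t^\infty x\,\mathrm d\mu .
$$

I identify the flow $x$ with the mechanism $(x,X)$, which satisfies the IC constraints with equality.

## 3 The principal's problem

If the breakthrough comes at time $t$, then an IC mechanism earns the principal

$$
\pi_t(x^0,X^1):=\int_0^t F^0(x^0)\,\mathrm d\mu+e^{-rt}F^1(X^1_t).
$$

Her expected payoff is $\Pi_G:=\mathbf E_G(\pi_\tau)$. One IC mechanism *dominates* another iff it has weakly higher $\Pi_G$ for every $G$ and strictly higher for some. Since $G$ may be a point mass, this means that $\pi_t$ is weakly higher for every $t$ and strictly higher for some. An IC mechanism is *optimal* for $G$ iff it is undominated and maximises $\Pi_G$ among IC mechanisms.

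Because $F^0(0)$ may be $-\infty$, some bookkeeping is needed. Call a mechanism *proper* iff $\int_0^tF^0(\min\{x^0,u^0\})\,\mathrm d\mu>-\infty$ for every $t\in\mathbf R_+$.

**Observation 2.** (a) If $F^0(0)$ is finite, then every mechanism is proper. (b) A mechanism that is optimal for a distribution $G$ with unbounded support is proper, and has $\Pi_G$ finite. (c) A proper flow has $\pi_t$ finite for every $t$.

The proof is in appendix A. By (a) and (b), properness is automatic under the hypotheses of Theorems 1 and 2.

## 4 Making the agent indifferent

The principal need look no further than flows:

**Proposition 1.** Any proper undominated IC mechanism is a flow.

That is, $x^0\le u^0$ a.e., and $X^1$ is the continuation value of $x^0$. The proof is in appendix B.

*Sketch proof.* It suffices to find a flow $y$ that lies between $x^0$ and $u^0$, and whose continuation value $Y$ lies between $X^1$ and $u^1$. For each date $s$, draw the continuation-value path through the point $\min\{X^1_s,u^1\}$ that is generated by $\min\{x^0,u^0\}$ before $s$ and by $u^0$ afterwards. This path stays below $X^1$ before $s$, by IC. It stays below $u^1$ after $s$, because $u^1<u^0$. The upper envelope of these paths is the desired $Y$. ∎

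## 5 Deadline mechanisms

In this section, I state a test for domination, and use it to bound the agent's utility from below and to settle the affine case.

### 5.1 Tilting the frontiers

Given a slope $\alpha\ge0$, define the *tilted frontiers* $H^j(u):=F^j(u)-\alpha u$ on $[0,u^0]$. Every flow satisfies $X_0=\int_0^tx\,\mathrm d\mu+e^{-rt}X_t$, so

$$
\pi_t(x)=\alpha X_0+\int_0^tH^0(x)\,\mathrm d\mu+e^{-rt}H^1(X_t).\tag{1}
$$

**Lemma 1.** Let $x$ be a proper undominated flow, and fix $\alpha\ge0$. If a flow $y$ satisfies

$$
Y_0\ge X_0,\qquad H^0(y)\ge H^0(x)\qquad\text{and}\qquad H^1(Y)\ge H^1(X),
$$

then $H^0(y)=H^0(x)$ a.e. and $H^1(Y)=H^1(X)$ everywhere.

*Proof.* Each term of (1) is finite for $x$ by Observation 2(c), and is weakly larger for $y$. If either conclusion failed, then some term would be strictly larger at some $t$, and $y$ would dominate $x$. ∎

### 5.2 A lower bound on the agent's utility

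**Lemma 2.** Any proper undominated flow $x$ has $X\ge u^\star$.

*Proof.* Assume that $u^\star>0$, and let $\alpha>0$ be a common supergradient at $u^\star$. Then $u^\star$ maximises $H^0$. Since $u^\star$ is a strict local maximum of $H^1-H^0=F^1-F^0$, it is a strict local maximum of the concave function $H^1$, and hence its only maximiser.

Suppose that $X_t<u^\star$ for some $t$. Let $s\le t$ be the first time at which $X_s\le u^\star$, and let $y$ equal $x$ before $s$ and $u^\star$ from $s$ onward. If $s>0$, then $X_s=u^\star$ by continuity, so $Y=X$ on $[0,s]$. If $s=0$, then $Y_0=u^\star\ge X_0$. In both cases $Y=u^\star$ on $[s,\infty)$, so the hypotheses of Lemma 1 hold. But $H^1(Y_t)>H^1(X_t)$, a contradiction. ∎

### 5.3 The affine case

A *deadline mechanism* is a flow equal to $u^0$ until some time $T\in[0,\infty]$, and to $u^\star$ thereafter.

**Theorem 1** (CS). When $F^0$ is affine on $[0,u^0]$, every undominated IC mechanism is a deadline mechanism.

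*Proof.* By Observation 2(a), Proposition 1 and Lemma 2, such a mechanism is a proper flow $x$ with $X\ge u^\star$. Let $y$ be the deadline mechanism with $Y_0=X_0$. Then $u^\star\le Y\le X$: the second inequality holds before the deadline because $y\ge x$ there, and afterwards because $Y=u^\star$. Let $\alpha$ be the slope of $F^0$. Then $H^0$ is constant, and $H^1$ is strictly decreasing on $[u^\star,u^0]$ by Observation 1. So Lemma 1 yields $Y=X$, whence $x=y$ a.e. ∎

## 6 Graduated deadlines

I now drop affineness. The frontiers may have kinks, affine segments and unbounded slopes.

### 6.1 Undominated flows decrease

**Proposition 2.** Any proper undominated flow has a version that is decreasing and bounded below by $u^\star$.

No distribution appears in this statement. The proof is in appendix C.

*Sketch proof.* Suppose that $x$ climbs through a level $a>u^\star$. Tilt the frontiers so that $H^0$ peaks at $a$. By Observation 1, $H^1$ then peaks at some $b<a$. Ironing $x$ to the level $a$ can only raise $H^0(x)$, so it suffices to iron on an interval where this moves $X$ toward $b$.

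If $X\ge b$ at the end of the climb, iron across the climb. This front-loads the flow, lowering $X$ toward $b$. If instead $X<b$, then $x$ must later drop below $a$, since $X$ is an average of future values of $x$. In that case, iron across the drop. This back-loads the flow, raising $X$ toward $b$. ∎

### 6.2 Optimal mechanisms

**Theorem 2** (CS). Let $G$ have unbounded support and satisfy $G(0)=0$. Every mechanism that is optimal for $G$ is a flow, and has a decreasing version $x$ with

$$
\lim_{t\to0}x_t=u^0\qquad\text{and}\qquad\lim_{t\to\infty}x_t=u^\star .
$$

Given Propositions 1 and 2, only the limits remain. They are derived in appendix D.

*Sketch proof.* If $x$ starts below $u^0$, raise it on $[0,\delta]$. If $x$ ends above $u^\star$, lower it after a distant date $T$, compensating the agent earlier if necessary. The first change can hurt only if $\tau\le\delta$, and the second only if $\tau>T$. These events have vanishing probability, whereas the gains accrue with probability bounded away from zero. ∎

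### 6.3 Discussion

CS attribute the unbounded-support hypothesis to their method of proof. Proposition 2 shows that for monotonicity, it may be replaced by properness, which is vacuous when $F^0(0)$ is finite. For the long-run limit, it cannot be dropped.

To see why, let $F^0$ be strictly concave on $[0,u^0]$, with $u^\star<u^1$. Let $G$ be the point mass at $1$, and let $x$ equal $u^0$ until time $1$ and $u^1$ afterwards. This flow attains the first-best under $G$. A mechanism that dominated it would have to do likewise, so would have $x^0=u^0$ a.e. on $[0,1]$ and $X^1_1=u^1$. By IC, the $\mu$-average of $x^0$ after time $1$ would be at most $u^1$. Comparing $\pi_t$ as $t\to\infty$ and applying Jensen's inequality then gives $x^0=x$ a.e. Hence $X^1\ge X\ge u^1$ by IC, leaving no room for a strict gain. So $x$ is optimal for $G$, yet converges to $u^1\ne u^\star$.

## Appendices

### A Background and notation

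'Increasing' and 'decreasing' are meant weakly. I use Lebesgue's differentiation theorem, the fact that a Lipschitz function is the integral of its derivative, and the following properties of concave functions (Rockafellar, 1970, §§23–24). On $(0,u^0)$, the derivatives $F^{j+}\le F^{j-}$ are finite and decreasing, $F^{j+}$ is right-continuous, and $F^{j-}$ is left-continuous. The supergradients of $F^j$ at $u\in(0,u^0)$ form the interval $[F^{j+}(u),F^{j-}(u)]$. Since the peaks are unique, $F^{0+}>0$ on $(0,u^0)$ and $F^{1-}<0$ on $(u^1,u^0)$.

*Proof of Observation 1.* The points of $(0,u^0)$ without a common supergradient make up the disjoint sets $\{F^{1-}<F^{0+}\}$ and $\{F^{0-}<F^{1+}\}$. Both sets are open, because $F^{j-}$ is upper and $F^{j+}$ lower semi-continuous. The first contains $(u^1,u^0)$. Hence $u^\star$ is well-defined and at most $u^1$. The interval $(u^\star,u^0)$ is connected and covered by the two sets, so it lies in the first. ∎

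*Proof of Observation 2.* Part (a) is clear. For (b), $\Pi_G$ is finite because the frontiers are bounded above and the constant flow $u^0$ has a finite payoff. An improper mechanism has $\pi_t=-\infty$ for all large $t$, and thus $\Pi_G=-\infty$. For (c), $F^1(X_t)=-\infty$ requires both $X_t=0$ and $F^0(0)=-\infty$. But then $x=0$ a.e. after $t$, so $x$ is improper. ∎

### B Proof of Proposition 1

Let $(x^0,X^1)$ be proper, undominated and IC, and write $z:=\min\{x^0,u^0\}$. For $s,t\in\mathbf R_+$, define

$$
W^s_t:=e^{-rs}\min\{X^1_s,u^1\}+
\begin{cases}
\int_t^s z\,\mathrm d\mu&\text{if }t\le s\\[2pt]
-\int_s^t u^0\,\mathrm d\mu&\text{if }t\ge s,
\end{cases}
\qquad\text{and}\qquad W_t:=\sup_{s\in\mathbf R_+}W^s_t .
$$

For $t\le s$, we have $W^s_t\le e^{-rt}X^1_t$ by IC, and $W^s_t\le e^{-rt}u^0$ since $z,u^1\le u^0$. For $t\ge s$, we have $W^s_t\le e^{-rt}u^1$ since $u^1<u^0$. Together with $W_t\ge W^t_t$, these bounds give

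$$
\min\{X^1_t,u^1\}\ \le\ e^{rt}W_t\ \le\ \max\{X^1_t,u^1\}
\qquad\text{and}\qquad 0\le e^{rt}W_t\le u^0.\tag{2}
$$

For any $t<t'$, the inequalities

$$
\int_t^{t'}z\,\mathrm d\mu\ \le\ W_t-W_{t'}\ \le\ \int_t^{t'}u^0\,\mathrm d\mu
$$

hold with any $W^s$ in place of $W$, and therefore hold for the supremum $W$. So $W$ is Lipschitz, and it vanishes at infinity by (2). Hence $W_t=\int_t^\infty y\,\mathrm d\mu=e^{-rt}Y_t$ for a flow $y$ with $z\le y\le u^0$. This flow is proper since $y\ge z$, so $\pi_t(y)$ is finite for every $t$.

Now $y_t$ lies between $x^0_t$ and the peak $u^0$, and by (2), $Y_t$ lies between $X^1_t$ and the peak $u^1$. Thus $F^0(y)\ge F^0(x^0)$, strictly wherever $y\ne x^0$, and $F^1(Y)\ge F^1(X^1)$, strictly wherever $Y\ne X^1$. Since $y$ does not dominate $(x^0,X^1)$, it follows that $x^0=y$ a.e. and $X^1=Y$. ∎

### C Proof of Proposition 2

Let $x$ be a proper undominated flow. For each level $a\in[0,u^0]$, define

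$$
D^a_t:=\int_t^\infty(x-a)\,\mathrm d\mu=e^{-rt}(X_t-a).
$$

This function of $t$ is continuous and vanishes at infinity. Let $S$ be the set of $t>0$ at which $\dot X_t$ exists and equals $r(X_t-x_t)$. Its complement is null, and

$$
\dot D^a_t=re^{-rt}(a-x_t)\qquad\text{for every $t\in S$ and every $a$.}
$$

Suppose that $D^a_s=D^a_t=c$ for some $s<t$. *Ironing at level $a$ on $(s,t)$* means passing to the flow $y$ that equals $a$ on $(s,t)$ and $x$ elsewhere. Since $\int_s^t(x-a)\,\mathrm d\mu=0$, we have $Y=X$ off $(s,t)$, and in particular $Y_0=X_0$. Furthermore,

$$
Y_v=a+ce^{rv}\quad\text{and}\quad X_v-Y_v=e^{rv}(D^a_v-c)\qquad\text{for }v\in(s,t).\tag{3}
$$

**Claim.** $x_q\le\max\{x_p,u^\star\}$ for all $p<q$ in $S$.

*Proof.* Suppose not, and choose $a$ with $\max\{x_p,u^\star\}<a<x_q$. Tilt the frontiers by $\alpha:=F^{0+}(a)>0$, so that $a$ maximises $H^0$. Let $b$ be the largest maximiser of $H^1$. Then $H^1$ is increasing on $[0,b]$ and strictly decreasing on $[b,u^0]$. We have $b<a$, since $F^{1-}(a)<\alpha$ by Observation 1.

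*Case 1: $X_q\ge b$.* Since $\dot D^a_p>0>\dot D^a_q$, the maximum of $D^a$ on $[p,q]$ exceeds $c:=\max\{D^a_p,D^a_q\}$. So there is an interval $(s,t)\subseteq(p,q)$ on which $D^a>c$, with $D^a_s=D^a_t=c$. Iron at level $a$ on $(s,t)$. By (3) and $c\ge D^a_q$, each $v\in(s,t)$ has

$$
X_v>Y_v\ge a+e^{-r(q-v)}(X_q-a)\ge\min\{a,X_q\}\ge b .
$$

Thus $H^1(Y)>H^1(X)$ on $(s,t)$. Since $H^0(y)\ge H^0(x)$, this contradicts Lemma 1.

*Case 2: $X_q<b$.* Then $b>u^\star$ by Lemma 2, so $F^{0+}(b)>F^{1-}(b)\ge\alpha$ by Observation 1. The smallest maximiser $a'$ of $H^0$ therefore satisfies $b<a'\le a$. At time $q$, both $D^{a'}$ and its derivative are strictly negative. Since $D^{a'}$ vanishes at infinity, there is a $t>q$ with $D^{a'}_t=D^{a'}_q$ and $D^{a'}<D^{a'}_q$ on $(q,t)$. Iron at level $a'$ on $(q,t)$. By (3), each $v\in(q,t)$ has

$$
X_v<Y_v=a'+e^{r(v-q)}(X_q-a')<X_q<b .
$$

Thus $H^1(Y)\ge H^1(X)$. By Lemma 1, $H^0(x)=H^0(a')$ a.e. on $(q,t)$, so that $x\ge a'$ a.e. there. But then $D^{a'}$ is decreasing on $[q,t]$, contradicting the choice of $t$. □

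Suppose that $x_p<u^\star$ for some $p\in S$. Then $\dot D^{u^\star}_p>0$, and $D^{u^\star}$ is increasing on $[p,\infty)$ by the claim. Since it vanishes at infinity, $D^{u^\star}_p<0$, contradicting Lemma 2.

So $x\ge u^\star$ on $S$, and the claim now says that $x$ is decreasing on $S$. The map $t\mapsto\sup\{x_v:v\in S,\ v\ge t\}$ is the required version. ∎

### D Proof of Theorem 2

By Observation 2 and Propositions 1 and 2, a mechanism that is optimal for $G$ is a decreasing flow $x\ge u^\star$, with $\Pi_G(x)$ and every $\pi_t(x)$ finite. In each part below, I suppose that the limit is wrong and find a flow $y$ with $\Pi_G(y)>\Pi_G(x)$.

*Part 1: the initial limit.* Suppose that $\lim_{t\to0}x_t<a<u^0$. For $\delta>0$, let $y$ equal $a$ on $[0,\delta]$ and $x$ afterwards, and put $\Delta:=\int_0^\delta(a-x)\,\mathrm d\mu>0$.

For $t>\delta$, we have $Y_t=X_t$, so $\pi_t$ rises by at least $F^{0+}(a)\Delta$ by concavity. For $t\le\delta$, the pre-disclosure payoff does not fall, while $X_t\le Y_t\le a$ and $e^{-rt}(Y_t-X_t)\le\Delta$. So $\pi_t$ falls by at most $|F^{1-}(a)|\Delta$. Hence

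$$
\frac{\Pi_G(y)-\Pi_G(x)}{\Delta}\ \ge\ F^{0+}(a)\,[1-G(\delta)]-|F^{1-}(a)|\,G(\delta).
$$

Since $G(0)=0$, the right-hand side tends to $F^{0+}(a)>0$ as $\delta\to0$.

*Part 2: the long-run limit.* Suppose that $\underline u:=\lim_{t\to\infty}x_t>u^\star$. Choose a level $m\in(u^\star,\underline u)$, a slope $\alpha\geq 0$ and a time $s$ as follows.

- If $\underline u=u^0$, take $m\in(u^1,u^0)$, $\alpha:=0$ and $s:=0$.
- If $\underline u<u^0$, take $m<\underline u<a<u^0$ with $F^{1-}(m)<F^{0+}(a)$. This is possible by Observation 1 and one-sided continuity. Let $\alpha:=F^{0+}(a)$, and take $s$ such that $x<a$ on $[s,\infty)$.

Either way, $\kappa:=\alpha-F^{1-}(m)>0$.

For large $T>s+1$, let $y:=m$ on $(T,\infty)$, and put $\Delta:=\int_T^\infty(x-m)\,\mathrm d\mu>0$. If $\underline u<u^0$, also let $y:=a$ on $(s,s')$, where $s'\in(s,s+1)$ solves $\int_s^{s'}(a-x)\,\mathrm d\mu=\Delta$. Such an $s'$ exists for large $T$, since $\Delta\to0$. Elsewhere, let $y:=x$.

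Compare the three terms of (1) for $y$ and $x$.

- The first is unchanged, since either $\alpha=0$ or $Y_0=X_0$.
- In the second, $H^0(y)\ge H^0(x)$ on $[0,T]$. On $(T,\infty)$, concavity and $\alpha\ge0$ give $H^0(y)-H^0(x)\ge-F^{0+}(m)(x-m)$.
- In the third, $m\le Y\le X$, so $H^1(Y)-H^1(X)\ge\kappa(X-Y)\ge0$. Moreover, $e^{-rt}(X_t-Y_t)=\Delta$ for $t\in[s+1,T]$.

Thus $\pi_t(y)-\pi_t(x)$ is at least $0$ for $t\le s+1$, at least $\kappa\Delta$ for $t\in(s+1,T]$, and at least $-F^{0+}(m)\Delta$ for $t>T$. Hence

$$
\frac{\Pi_G(y)-\Pi_G(x)}{\Delta}\ \ge\ \kappa\,[G(T)-G(s+1)]-F^{0+}(m)\,[1-G(T)].
$$

As $T\to\infty$, the right-hand side tends to $\kappa[1-G(s+1)]$, which is strictly positive because $G$ has unbounded support. ∎
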